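\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Sob}{\mathcal H}
\newcommand{\jw}{\langle\omega\rangle}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Nor}{\mathcal N}
\title{Local asymptotic normality for spatially varying scale and roughness under fixed-domain sampling}
\author{Claude}
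\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove local asymptotic normality (LAN), and asymptotic normality and efficiency of the exact maximum likelihood estimator, for nonstationary Gaussian fields whose scale, roughness and anisotropy vary smoothly over a fixed domain of any dimension. This extends a theorem of Simas and Wallin for stationary fields on grids. When the anisotropy is known, the $N$ sites need only be polynomially separated and identify the parameter. Lower-order parameters, such as the Mat\'ern range in dimensions at most three, may be estimated or misspecified. The number of parameters may grow like a small power of $N$. On grids we compute the Fisher information with a power-saving error. The logarithmic cost of joint estimation turns out to be paid exactly in the directions shared by the models for scale and roughness. When both are unknown, sufficiently smooth functions, sieve maximum likelihood estimates weighted averages of the roughness at rate $N^{-1/2}$ with the efficient variance. The assumptions are verified for the nonstationary Mat\'ern covariance and for multifractional Brownian fields away from the origin.
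\end{abstract}

\noindent\textbf{Keywords:} fixed-domain asymptotics; local asymptotic normality; nonstationary Mat\'ern covariance; multifractional Brownian motion; irregular sampling; semiparametric efficiency.

\noindent\textbf{MSC 2020:} Primary 62M30; Secondary 62F12, 62G20, 60G60.

\section{Introduction}

Under fixed-domain asymptotics, a random field is observed at more and more sites of one bounded region. Such data reveal the behavior of the field at small distances. For a stationary Gaussian field with spectral density $S(\omega)\sim e^\tau|\omega|^{-2\alpha}$, this behavior is summarized by the log scale $\tau$ and the roughness exponent $\alpha>d/2$. Simas and Wallin \cite{SW} proved LAN for $(\tau,\alpha)$ on regular grids. They showed that the maximum likelihood errors have orders $(\log N)/\sqrt N$ and $1/\sqrt N$ and are perfectly correlated in the limit.

They left open the extensions to spatially varying scale or roughness, to estimated nuisance parameters, and to irregular sites. Castruccio \cite{C2} has treated the last two for stationary fields at evenly spread sites. We address the first, in a form that also allows nuisance parameters and very irregular sites.

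Our fields have, near a point $x$ of the domain $D$, the local spectrum
\[
 e^{\tau(x)}\{\omega^TH(x)\omega\}^{-\alpha(x)},\qquad |\omega|\to\infty ,
\]
where the smooth functions $\tau,\alpha,H$ depend on a parameter $\theta$. Theorem~\ref{thm:main} gives LAN and, for the global maximizer of the exact likelihood,
\[
 I_N^{1/2}(\widehat\theta-\theta_0)\Rightarrow\Nor(0,I),
\]
where $I_N$ is the Fisher information. If $H$ is known, the only geometric requirement is that the sites be at least a fixed negative power of $N$ apart. They may cluster, leave large gaps, or lie on a curve or a fractal.

On grids we identify $I_N$, and hence the rates. These depend on how the two functions are modelled. For example, a trend in the roughness is estimated with error $(\sqrt N\log N)^{-1}$ if the scale is an unknown constant, but with error $N^{-1/2}$ if the log scale may have a trend of the same form.

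The dimension of $\theta$ may grow with $N$, so $\tau$ and $\alpha$ can be treated as unknown functions. Write $\av$ for the average over $D$. For isotropic fields on a grid in a cube, and every $w\in L^2(D)$, the sieve maximum likelihood estimator satisfies
\begin{equation}\label{eq:white}
 \begin{pmatrix}\sqrt N\,\av\{w(\widehat\alpha-\alpha_0)\}\\[3pt]
 \dfrac{d\sqrt N}{2\log N}\,\av\{w(\widehat\tau-\tau_0)\}\end{pmatrix}
 \Rightarrow\begin{pmatrix}Z_w\\ Z_w\end{pmatrix},
 \qquad Z_w\sim\Nor\Bigl(0,\;2\av\frac{w^2}{\mathsf v_{\alpha_0(\cdot)}}\Bigr).
\end{equation}
Here $\mathsf v_\alpha$ is the constant of \cite{SW}, recalled in Section~\ref{sec:ml}. Thus the single Gaussian variable of the stationary theorem becomes a white noise. The variance in \eqref{eq:white} is the semiparametric bound.

Varying roughness makes the covariance an operator of variable order, and irregular sites destroy all Toeplitz structure. We therefore do not seek sharp spectral bounds. We allow a loss of $N^{o(1)}$ in every estimate and show that every error term gains a power of $N$. A G\aa rding inequality controls the derivatives of the covariance matrix. A pigeonhole argument over scales then finds, in any polynomially separated design, almost $N$ local contrasts that detect a change of parameter.

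\subsection*{Outline of the paper}
Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} describes the fields and the designs, and Section~\ref{sec:ml} states the main results. Section~\ref{sec:lan} deduces the main theorem from a separation bound and a quadratic expansion. Section~\ref{sec:fam} treats standard covariance families, and Section~\ref{sec:disc} lists what remains open. The remaining proofs are in the appendices.

\section{Related literature}\label{sec:lit}

\subsection*{Stationary and self-similar models}
The joint limit law for scale and roughness was conjectured in \cite[Section~6.7]{Stein99} from a periodic model. Brouste and Fukasawa \cite{BF} proved LAN for fractional Gaussian noise with a non-diagonal rate matrix, a device we also use. Petit \cite{Petit} treated a periodized Mat\'ern process. Loh, Sun and Wen \cite{LSW} estimated Mat\'ern smoothness at irregular sites from contrasts that annihilate polynomials. We use such contrasts to bound the information from below.

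The closest works are \cite{SW} and \cite{C2}. The latter proves efficiency of maximum likelihood for spectral densities with a power-law expansion, including unknown smoothness on grids and evenly spread designs. It also covers measurement error and lower-order microergodic coefficients, which we do not. The threshold $d/2$ that separates such coefficients from nuisance parameters is studied in \cite{C1}, where Bessel sequences are used to bound Hilbert--Schmidt norms from below. All three papers assume stationarity.

\subsection*{Nonstationary models}
Mat\'ern covariances with varying anisotropy and smoothness are due to Paciorek and Schervish \cite{PS} and Stein \cite{Stein05}. Anderes and Stein \cite{AS} fit them by local likelihood, and \cite{RLB} develops likelihood computations for a related variable-order model. For multifractional Brownian motion \cite{PLV,BJR}, the Hurst function has been estimated from local increments \cite{Coe,BS}. Mies and Wilkens \cite{MW} estimate its integral at the parametric rate in a variant of that model. Dahlhaus \cite{Dahl} developed likelihood theory for locally stationary time series, and our information formula has the same local Whittle form as his. We know of no published LAN or efficiency theorem for fields of varying roughness on a fixed domain.

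\section{Nonstationary random fields and spectral assumptions}\label{sec:model}

Let $D\subset\R^d$ be compact. Fix $d/2<\alpha_-\le\alpha_+$, and put
\[
 m=\lfloor\alpha_+\rfloor+2,\qquad k_0=4d+2m+8,\qquad \jw=(1+|\omega|^2)^{1/2}.
\]
The parameter $\theta$ ranges over a bounded closed convex subset $\Theta$ of a normed space $(E,\|\cdot\|)$. The nuisance parameter $\lambda$ ranges over a compact convex set $\Lambda\subset\R^q$, possibly a point. We write $\partial_u$ for the derivative in $\theta$ along $u\in E$, and $\partial,\partial'$ for such derivatives with $\|u\|\le1$.

Constants $c,C>0$ do not depend on $N$, the parameters or the directions. A bound $N^{o(1)}$ means a bound $N^\eps$ for every $\eps>0$ and all large $N$, with the same uniformity.

Each $\theta$ determines functions $p_\theta=(\tau_\theta,\alpha_\theta,H_\theta)$ on $\R^d$. Set
\[
 b_\theta(x,\omega)=e^{\tau_\theta(x)/2}\{1+\omega^TH_\theta(x)\omega\}^{-\alpha_\theta(x)/2}.
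\]
An \emph{amplitude} is a function $A(x,y,\omega)$. Its \emph{kernel} is $(2\pi)^{-d}\int e^{\ii\omega\cdot(x-y)}A(x,y,\omega)\,d\omega$. We say that $A$ has \emph{order} $t$ if
\[
 |\partial_{x,y}^kA(x,y,\omega)|\le C\jw^{\,t-\alpha_\theta(x)-\alpha_\theta(y)},\qquad |k|\le k_0 .
\]
No smoothness in $\omega$ is required. For a kernel $K$ and real measures $\mu,\mu'$, write $K[\mu,\mu']=\iint K\,d\mu\,d\mu'$ and $K[\mu]=K[\mu,\mu]$. We use the same notation for an amplitude. The Sobolev spaces on $\R^d$ are denoted by $\Sob^s$.

\begin{assumption}\label{ass:model}
The field $Y$ is centered Gaussian with covariance $K_{\theta,\lambda}$, and the following hold.
\begin{enumerate}
\item[(a)] The map $\theta\mapsto p_\theta\in C_b^{k_0+2}(\R^d)$ is twice continuously differentiable, and is bounded together with both derivatives. Moreover $\alpha_-\le\alpha_\theta\le\alpha_+$, and $H_\theta(x)$ is symmetric positive definite with determinant one.
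\item[(b)] On $D\times D$, $K_{\theta,\lambda}$ is the kernel of $b_\theta(x,\omega)b_\theta(y,\omega)+R_{\theta,\lambda}(x,y,\omega)$. For some $\gamma>0$ and $\gamma'>d/2$, the amplitudes $R,\partial R$ have order $-\gamma$, and $\partial_\lambda R,\partial_\lambda\partial R$ have order $-\gamma'$. All four are continuous in $(\theta,\lambda)$ for fixed $(x,y,\omega)$.
\item[(c)] If finitely supported measures $\mu_n$ on $D$ are bounded in $\Sob^{-m}$ and $K_{\theta_n,\lambda_n}[\mu_n]\to0$ for some parameters $(\theta_n,\lambda_n)$, then $\mu_n\to0$ as distributions.
\end{enumerate}
\end{assumption}

We may and do take $\gamma\le1/2$ and $\gamma'\le d$. Condition (c) replaces strict positivity of the spectral density. We call the kernel $K^0$ of $b\otimes b$ the \emph{principal part}.

\subsection{Sampling designs}
We observe $Y_N=(Y(x_1),\dots,Y(x_N))$ at sites in $D$ that may change with $N$. A \emph{Lipschitz body} is the closure of a bounded Lipschitz domain.

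\begin{assumption}\label{ass:design}
For some $A_0\ge1$, $|x_i-x_j|\ge N^{-A_0}$ whenever $i\ne j$. If $H_\theta$ depends on $\theta$, then in addition $D$ is a Lipschitz body, and each of its points is within $N^{-1/d+o(1)}$ of a site.
\end{assumption}

By the Borel--Cantelli lemma, the separation holds almost surely for large $N$ when the sites are independent with a law $\pi$ such that $\pi\{B(x,r)\}\le Cr^s$ for some $s>0$. The second requirement holds when $\pi$ also has a density bounded below. Some such requirement is needed, because collinear sites cannot identify an anisotropy.

\subsection{Bounds for the covariance matrices}
Let $\Sigma=\Sigma_{\theta,\lambda}$ be the covariance matrix of $Y_N$. Write $\Sigma=\Sigma^0+\Sigma^R$ for its principal part and remainder, and $B^{\rm w}=\Sigma^{-1/2}B\Sigma^{-1/2}$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|_2$, $\|\cdot\|_\HS$ and $\|\cdot\|_1$.

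\begin{proposition}\label{prop:matrix}
Under Assumptions~\ref{ass:model} and~\ref{ass:design}:
\begin{enumerate}
\item[(a)] $\|\Sigma^{-1}\|_2\le N^C$;
\item[(b)] $\|(\partial\Sigma)^{\rm w}\|_2+\|(\partial\partial'\Sigma^0)^{\rm w}\|_2\le N^{o(1)}$ and $\|(\partial_\lambda\Sigma)^{\rm w}\|_2\le C$;
\item[(c)] $\|(\partial\Sigma^R)^{\rm w}\|_\HS\le N^{1/2-\gamma/d+o(1)}$;
\item[(d)] $\|B^{\rm w}\|_\HS\le N^{o(1)}$ and $\|B^{\rm w}\|_1\le N^{1-\gamma'/d+o(1)}$ for $B=\partial_\lambda\Sigma$ and $B=\partial_\lambda\partial\Sigma$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:sob} contains the proof.

\section{Maximum likelihood in the nonstationary model}\label{sec:ml}

The log-likelihood is $\ell_N(\theta,\lambda)=-\frac12\log\det\Sigma_{\theta,\lambda}-\frac12Y_N^T\Sigma_{\theta,\lambda}^{-1}Y_N$. We maximize it over $\Theta_N=\Theta\cap E_N$, where $E_N\subset E$ is a finite-dimensional subspace. The true value $(\theta_0,\lambda_0)\in\Theta_N\times\Lambda$ may depend on $N$. Let $\widetilde\lambda$ be \emph{any} statistic with values in $\Lambda$, and let $\widehat\theta$ be a measurable maximizer of $\ell_N(\cdot,\widetilde\lambda)$ over $\Theta_N$. This covers both joint maximum likelihood and a fixed, wrong value of $\lambda$.

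The identifiability condition involves an exponent $\iota>0$.

\begin{assumption}\label{ass:id}
For large $N$, $\dim E_N\le N^\iota$, the ball of radius $N^{-\iota}$ about $\theta_0$ in $E_N$ lies in $\Theta_N$, and
\[
 \frac1N\sum_{i=1}^N|p_\theta(x_i)-p_{\theta_0}(x_i)|^2\ge N^{-2\iota}\|\theta-\theta_0\|^2,\qquad\theta\in\Theta_N .
\]
\end{assumption}

In a \emph{parametric model}, $E_N=E$ has finite dimension and $\theta_0$ is a fixed interior point. Suppose that the empirical law of the sites converges to $\pi$, and that $\theta\mapsto p_\theta\in L^2(\pi)$ is injective with injective derivative at $\theta_0$. Then Assumption~\ref{ass:id} holds for every $\iota>0$. Indeed, the functions $(p_\theta-p_{\theta_0})/\|\theta-\theta_0\|$ are bounded in $C^1$ and bounded away from zero in $L^2(\pi)$.

\subsection{LAN and asymptotic normality}
Put $\Sigma_0=\Sigma_{\theta_0,\lambda_0}$, $Z=\Sigma_0^{-1/2}Y_N$, and $G_u=(\partial_u\Sigma)^{\rm w}$ at the true value. The score and information along $u$ are
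\[
 S_N(u)=\tfrac12(Z^TG_uZ-\tr G_u),\qquad I_N(u)=|u|_N^2=\tfrac12\tr G_u^2 .
\]

\begin{theorem}\label{thm:main}
There is $\iota_0=\iota_0(d,\gamma,\gamma')>0$ with the following property. Suppose that Assumptions~\ref{ass:model}, \ref{ass:design} and~\ref{ass:id} hold with $\iota\le\iota_0$.
\begin{enumerate}
\item[(i)] For large $N$, $|\cdot|_N$ is a Euclidean norm on $E_N$. For all deterministic nonzero $u_N\in E_N$, $S_N(u_N)/|u_N|_N\Rightarrow\Nor(0,1)$.
\item[(ii)] For every $M<\infty$,
\[
 \sup_{u\in E_N,\,|u|_N\le M}\ \sup_{\lambda\in\Lambda}
 \Bigl|\ell_N(\theta_0+u,\lambda)-\ell_N(\theta_0,\lambda)-S_N(u)+\tfrac12|u|_N^2\Bigr|\xrightarrow{\ \mathbb P\ }0 .
\]
\item[(iii)] Let $\xi_N\in E_N$ represent $S_N$ in the inner product of $|\cdot|_N$. Then $|\widehat\theta-\theta_0-\xi_N|_N\to0$ in probability.
\end{enumerate}
If Assumption~\ref{ass:id} holds for every $\iota>0$, then $I_N(u)=N^{1+o(1)}\|u\|^2$ uniformly on $E_N$.
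\end{theorem}

In a parametric model this gives $I_N^{1/2}(\widehat\theta-\theta_0)\Rightarrow\Nor(0,I)$. By (ii) and (iii), $\widehat\theta$ is efficient in the sense of the convolution theorem \cite[Chapter~8]{vdV}, even among estimators that know $\lambda_0$.

\subsection{Information and convergence rates}
Let $D$ be a Lipschitz body and $a_N=(2/d)\log(N/|D|)$. Let $\nu_Q$ be the uniform law on $Q=[-\pi,\pi]^d$, and
\[
 \psi_{\alpha,H}(\vartheta)=\sum_{k\in\Z^d}\{(\vartheta+2\pi k)^TH(\vartheta+2\pi k)\}^{-\alpha}.
\]
Write $(\dot\tau,\dot\alpha,\dot H)=\partial_up_\theta$ at $\theta_0$, and
\[
 w_u(x,\vartheta)=\dot\tau(x)-a_N\dot\alpha(x)+\partial_u\log\psi_{\alpha_\theta(x),H_\theta(x)}(\vartheta)\big|_{\theta=\theta_0}.
\]

\begin{theorem}\label{thm:info}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:design} hold.
\begin{enumerate}
\item[(a)] If the sites form the grid $h\Z^d\cap D$, there is $\zeta_1>0$ such that, uniformly in the true value and in $u\in E$,
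\[
 I_N(u)=\frac N2\,\av\int_Qw_u(\cdot,\vartheta)^2\,d\nu_Q(\vartheta)+O(N^{1-\zeta_1}\|u\|^2).
\]
\item[(b)] Consider a parametric model in which $u\mapsto(\dot\tau,\dot\alpha,\dot H)|_D$ is injective. If
\begin{equation}\label{eq:fill}
 \lim_{T\to\infty}\limsup_{N\to\infty}\bigl|\{x\in D:\min_i|x-x_i|>TN^{-1/d}\}\bigr|=0,
\end{equation}
then $I_N(u)\ge cN\sup_D(|\dot\tau-a_N\dot\alpha|^2+|\dot\alpha|^2+|\dot H|^2)$ for large $N$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:fill} holds for quasi-uniform sites, and almost surely for independent sites with a density bounded below.

Now let $H=I$. Denote by $\mathsf m_\alpha$ and $\mathsf v_\alpha$ the mean and variance of $\partial_\alpha\log\psi_{\alpha,I}$ under $\nu_Q$. This function equals $-2\log|\vartheta|+O(1)$. Hence both quantities are continuous in $\alpha$, and $\mathsf v_\alpha>0$. Part (a) becomes
\begin{equation}\label{eq:iso}
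\begin{gathered}
 I_N(u)=N\,\mathcal J(\dot\tau-a_N\dot\alpha,\dot\alpha)+O(N^{1-\zeta_1}\|u\|^2),\\
 \mathcal J(g,f)=\tfrac12\av\{(g+\mathsf m_{\alpha_0}f)^2+\mathsf v_{\alpha_0}f^2\},
\end{gathered}
\end{equation}
where $\alpha_0=\alpha_{\theta_0}(\cdot)$.

Suppose that $\tau$ and $\alpha$ range over affine families directed by finite-dimensional spaces $\mathcal T$ and $\mathcal A$ of functions on $D$, so that $E=\mathcal T\times\mathcal A$. Let $\mathcal C=\mathcal T\cap\mathcal A$ and choose a complement, $\mathcal A=\mathcal C\oplus\mathcal A'$. On $\mathcal T\times\mathcal C\times\mathcal A'$ define
\[
 \Delta_N(g,f,f')=N^{-1/2}(g+a_Nf,\;f+f'/a_N),\qquad J(g,f,f')=\mathcal J(g-f',f).
\]

\begin{corollary}\label{cor:rates}
Let this parametric model satisfy the assumptions of Theorem~\ref{thm:main}. Then $J$ is positive definite, and on grids
\[
 \Delta_N^{-1}(\widehat\theta-\theta_0)\Rightarrow\Nor(0,J^{-1}).
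\]
Under \eqref{eq:fill}, $\Delta_N^{-1}(\widehat\theta-\theta_0)=O_{\mathbb P}(1)$.
\end{corollary}

\begin{proof}
If $J(g,f,f')=0$, then $f=0$ and $g=f'\in\mathcal T\cap\mathcal A'=\{0\}$. On grids, \eqref{eq:iso} gives $I_N\circ\Delta_N\to J$, because $a_N^2N^{-\zeta_1}\to0$. Under \eqref{eq:fill}, Theorem~\ref{thm:info}(b) gives $I_N\circ\Delta_N\ge cJ$ for large $N$. Apply Theorem~\ref{thm:main}.
\end{proof}

The roughness error thus has order $N^{-1/2}$ in $\mathcal C$ and $(\sqrt N\log N)^{-1}$ in $\mathcal A'$. The log-scale error is $a_N$ times the first of these components, up to $O_{\mathbb P}(N^{-1/2})$. If $\mathcal C=\{0\}$, joint estimation costs no logarithm. Theorem~4.4 and Corollary~4.6 of \cite{SW} are the stationary cases in which each of $\mathcal T,\mathcal A$ is the space of constants or $\{0\}$.

\begin{example}
Take a grid in $D=[-\frac12,\frac12]$, and fit $\alpha(x)=\beta_0+\beta_1x$ when the true slope is zero. If $\tau$ is an unknown constant, then $\sqrt N a_N\widehat\beta_1\Rightarrow\Nor(0,24)$. If $\tau$ is an unknown affine function, then $\sqrt N\widehat\beta_1\Rightarrow\Nor(0,24/\mathsf v_{\beta_0})$.
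\end{example}

\subsection{Unknown scale and roughness functions}
Let $D$ be a cube, $E=C^{k_0+2}(D)^2$, and
\[
 \Theta=\{\theta=(\tau,\alpha):\|\theta\|\le M,\ \alpha_1\le\alpha\le\alpha_2\},\qquad\alpha_-<\alpha_1<\alpha_2<\alpha_+ .
\]
To define $p_\theta$ on $\R^d$, apply a bounded linear extension operator, compose $\alpha$ with a smooth truncation that fixes $[\alpha_1,\alpha_2]$, and put $H=I$. Proposition~\ref{prop:matern} provides a covariance satisfying Assumption~\ref{ass:model}. Let $E_N$ consist of the pairs of polynomials of degree at most $N^\varkappa$.

\begin{theorem}\label{thm:sieve}
Suppose that Assumption~\ref{ass:model} holds in this setting and that the sites form a grid. For every sufficiently small $\varkappa>0$ there is $s<\infty$ such that \eqref{eq:white} holds for all $w\in L^2(D)$ whenever the true pair $(\tau_0,\alpha_0)$ is interior to $\Theta$ and of class $C^s$. No estimator of $\av(w\alpha)$ that is regular under all polynomial perturbations of $(\tau_0,\alpha_0)$ has a smaller asymptotic variance.
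\end{theorem}

In particular, one sieve serves for all $C^\infty$ pairs in the interior of $\Theta$. Theorems~\ref{thm:info} and~\ref{thm:sieve} are proved in Appendix~\ref{app:info}.

\section{Likelihood separation, expansion, and localization}\label{sec:lan}

Assumptions~\ref{ass:model}, \ref{ass:design} and~\ref{ass:id} are in force in this section.

\subsection{Global likelihood separation}
Let $\Aff(\theta,\lambda)$ be the Hellinger affinity between the laws of $Y_N$ at $(\theta,\lambda)$ and at the true value. The next result, proved in Appendix~\ref{app:con}, is where the geometry of the design enters.

\begin{proposition}\label{prop:sep}
Let $0<\eps<1/(10d)$ and $\iota\le\gamma\eps/8$. For large $N$:
\begin{enumerate}
\item[(a)] $I_N(u)\ge N^{1-7d\eps}\|u\|^2$ for all $u\in E_N$;
\item[(b)] $-\log\Aff(\theta,\lambda)\ge N^{1-7d\eps}$ for all $\lambda\in\Lambda$ and all $\theta\in\Theta_N$ with $\|\theta-\theta_0\|\ge N^{-\gamma\eps/4}$.
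\end{enumerate}
\end{proposition}

\subsection{Local expansion and estimator localization}
Separation reaches down to a polynomially small ball. On the whole of that ball the likelihood is nearly quadratic, as we show in Appendix~\ref{app:exp}.

\begin{proposition}\label{prop:exp}
Let $\beta>0$, $4\zeta=\min(\beta,\gamma/d,\gamma'/d-1/2)$ and $\iota\le\zeta$. With probability tending to one,
\[
 \bigl|\ell_N(\theta_0+u,\lambda)-\ell_N(\theta_0,\lambda)-S_N(u)+\tfrac12I_N(u)\bigr|\le N^{-\zeta}(1+N\|u\|^2)
\]
and $|\ell_N(\theta_0,\lambda)-\ell_N(\theta_0,\lambda_0)|\le\sqrt N$, for all $\lambda\in\Lambda$ and all $u$ with $\theta_0+u\in\Theta_N$ and $\|u\|\le N^{-\beta}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps_1=1/(28d)$ and $\beta=\gamma\eps_1/4$, and take $\zeta$ from Proposition~\ref{prop:exp}. Put $\eps_2=\zeta/(14d)<\eps_1$ and $\iota_0=\gamma\eps_2/8<\zeta/4$. Proposition~\ref{prop:sep}(a) with $\eps_2$ gives
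\begin{equation}\label{eq:low}
 |u|_N^2\ge N^{1-\zeta/2}\|u\|^2 .
\end{equation}
Since $\|G_u\|_2\le N^{o(1)}\|u\|$, the ratio $\|G_u\|_2/\|G_u\|_\HS$ tends to zero uniformly. Diagonalizing $G_u$ and applying Lyapunov's theorem proves (i). The last assertion of the theorem follows from the same two bounds with $\eps$ arbitrarily small. By \eqref{eq:low}, the error in Proposition~\ref{prop:exp} is at most $N^{-\zeta/2}(1+|u|_N^2)$. This proves (ii).

For (iii) we first exclude distant maximizers, using the affinity-and-net argument of \cite{SW}. The entries of $\Sigma$ and of its first derivatives are bounded. By Proposition~\ref{prop:matrix}(a), $\ell_N$ is therefore Lipschitz with constant $N^C$ on the event $|Y_N|\le N$, whose probability tends to one. The set
\[
 \{\theta\in\Theta_N:\|\theta-\theta_0\|\ge N^{-\beta}\}\times\Lambda
\]
has an $N^{-C}$-net with $\exp\{O(N^\iota\log N)\}$ points. At each of them, Markov's inequality for the square root of the likelihood ratio and Proposition~\ref{prop:sep}(b) with $\eps_1$ give
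\[
 \mathbb P\{\ell_N(\theta,\lambda)-\ell_N(\theta_0,\lambda_0)\ge-\sqrt N-1\}\le\exp\{(\sqrt N+1)/2-N^{3/4}\}.
\]
With probability tending to one, it follows that $\ell_N(\theta,\lambda)<\ell_N(\theta_0,\lambda_0)-\sqrt N\le\ell_N(\theta_0,\lambda)$ on the whole set. On this event $\widehat u=\widehat\theta-\theta_0$ satisfies $\|\widehat u\|\le N^{-\beta}$.

Next, $\mathbb E|\xi_N|_N^2=\dim E_N\le N^\iota$. By \eqref{eq:low}, $\|\xi_N\|\le\min(N^{-\beta},N^{-\iota})$ with probability tending to one. We may then compare the likelihood at $\widehat u$ and at $\xi_N$, with $\lambda=\widetilde\lambda$. This gives
\[
 \tfrac12|\widehat u-\xi_N|_N^2\le N^{-\zeta/2}(2+|\widehat u|_N^2+|\xi_N|_N^2)
 \le N^{-\zeta/2}(2+2|\widehat u-\xi_N|_N^2+3|\xi_N|_N^2).
\]
Since $\iota<\zeta/2$, (iii) follows.
\end{proof}

\section{Standard covariance families}\label{sec:fam}

Throughout this section, $p_\theta$ satisfies Assumption~\ref{ass:model}(a). The proofs are in Appendix~\ref{app:fam}.

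Let $\kappa=\kappa_{\theta,\lambda}(x)>0$ be an inverse range. Suppose that $(\theta,\lambda)\mapsto\log\kappa\in C_b^{k_0+2}$ is twice continuously differentiable and bounded together with its derivatives. Put
\[
 \nu=\alpha-d/2,\qquad \Xi=\kappa^{-2}H,\qquad \sigma^2=e^\tau\kappa^{-2\alpha}/\Gamma(\alpha).
\]
A bar denotes the mean of the values at $x$ and $y$. The nonstationary Mat\'ern covariance of \cite{PS,Stein05} is
\begin{equation}\label{eq:matern}
 K(x,y)=\frac{2^{1-\bar\nu}\sigma(x)\sigma(y)}{(4\pi)^{d/2}(\det\bar\Xi)^{1/2}}\,\varrho^{\bar\nu}\mathcal K_{\bar\nu}(\varrho),
 \qquad\varrho^2=(x-y)^T\bar\Xi^{-1}(x-y),
\end{equation}
where $\mathcal K_\nu$ is the modified Bessel function.

\begin{proposition}\label{prop:matern}
The covariance \eqref{eq:matern} satisfies Assumption~\ref{ass:model} in every dimension if $\kappa$ does not depend on $\lambda$, and for $d\le3$ in general.
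\end{proposition}

The multifractional Brownian field with Hurst function $\nu$ and scale $e^{\tau/2}$ has covariance
\begin{equation}\label{eq:mbm}
 K(x,y)=\frac{e^{\bar\tau}}{(2\pi)^d}\int(e^{\ii\omega\cdot x}-1)(e^{-\ii\omega\cdot y}-1)|\omega|^{-\alpha(x)-\alpha(y)}\,d\omega .
\end{equation}

\begin{proposition}\label{prop:mbm}
If $H=I$, $\alpha_+<d/2+1$ and $0\notin D$, then \eqref{eq:mbm} satisfies Assumption~\ref{ass:model}.
\end{proposition}

Finally, we recover the setting of \cite{SW}. There $S_\theta=e^\tau(\jw^{-2\alpha}+S^{\rm rem}_\alpha)$ is even, positive and jointly continuous, and $\theta=(\tau,\alpha)$ ranges over a compact rectangle. The remainder is $C^1$ in $\alpha$, and it and its derivative are $O(\jw^{-2\alpha-\gamma})$ for some $\gamma>0$. Hence $S_\theta\ge c\jw^{-2\alpha}$, and Assumption~\ref{ass:model} holds. This includes their generalized Wendland family.

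Their misspecified spectra satisfy $S^\star\asymp S_{\theta_0}$ and $|S^\star/S_{\theta_0}-1|\le C\jw^{-2\eta}$ with $4\eta>d$. To cover these, take
\[
 S_{\theta,\lambda}=S_\theta\{1+\lambda(S^\star/S_{\theta_0}-1)\},\qquad\Lambda=[0,1],\quad\lambda_0=1,\quad\widetilde\lambda=0,
\]
and $d/2<\gamma'<2\eta$. Thus \cite[Theorem~6.2]{SW} is also a special case.

\section{Discussion}\label{sec:disc}

Exact maximum likelihood remains efficient when scale, roughness and anisotropy vary in space, and the logarithmic loss is governed by the overlap of the models for $\tau$ and $\alpha$.

Several questions are left open. We have not optimized $k_0$, $\iota_0$ or the smoothness $s$ in Theorem~\ref{thm:sieve}, and we do not claim that polynomial separation is the weakest possible condition. Off the grid, the normalization is the exact Fisher information, whose limit we do not identify. The condition $\gamma'>d/2$ excludes an unknown Mat\'ern range for $d\ge4$, where the range is itself microergodic \cite{C1}.

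\appendix
\part*{Appendices}
\section*{Standing setup}
We suppress $\theta$ and $\lambda$ where possible and write $\nu=\alpha-d/2$. We use the conventions $\widehat\mu(\omega)=\int e^{\ii\omega\cdot x}d\mu(x)$ and $\|\mu\|_{\Sob^s}^2=(2\pi)^{-d}\int\jw^{2s}|\widehat\mu|^2$. Vectors in $\R^N$ are identified with measures on the sites, and $|\mu|$ is the Euclidean norm of the masses. Direct differentiation shows that $b$, $\partial b$ and $\partial\partial'b$ satisfy
\begin{equation}\label{eq:b}
 |\partial_x^k\partial_\omega^l\,\cdot\,|\le C_{\eps,l}\jw^{\eps-|l|-\alpha(x)},\qquad|k|\le k_0+2,\quad\eps>0 .
\end{equation}
The loss $\eps$ comes from one factor $\log\jw$ for each derivative in $x$ or $\theta$.

\section{Sobolev estimates of variable order}\label{app:sob}

Fix a small $\eps>0$; constants may depend on it. Choose finitely many real $\chi_j\in C_c^\infty(B(z_j,\rho))$ with $\sum_j\chi_j=1$ on $D$. Take $\rho$ so small that $|\alpha_\theta-\alpha_\theta(z_j)|\le\eps$ on $B(z_j,2\rho)$ for all $\theta$. For finitely supported $\mu$ on $D$, put
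\[
 \|\mu\|_{(t)}^2=\sum_j\|\chi_j\mu\|^2_{\Sob^{t-\alpha(z_j)}} .
\]

\begin{lemma}\label{lem:cont}
If $A$ has order $t\in[-d,2\eps]$, then $|A[\mu]|\le C\|\mu\|_{(t/2+\eps)}^2$.
\end{lemma}

\begin{proof}
It suffices to bound $A[\chi_j\mu,\chi_k\mu]$. Cut $A$ off smoothly to $B(z_j,2\rho)\times B(z_k,2\rho)$ without changing this quantity, and write the result as $\iint e^{\ii\xi\cdot x-\ii\xi'\cdot y}\widetilde A(\xi,\xi',\omega)\,d\xi\,d\xi'$. With $s_j=t/2+\eps-\alpha(z_j)$,
\[
 |\widetilde A|\le C(1+|\xi|+|\xi'|)^{-k_0}\jw^{s_j+s_k}.
\]
The quantity to be bounded is a constant times the integral of $\widetilde A\,\widehat{\chi_j\mu}(\omega+\xi)\overline{\widehat{\chi_k\mu}(\omega+\xi')}$. Use $\jw^s\le C\langle\omega+\xi\rangle^s\langle\xi\rangle^{|s|}$ and the Cauchy--Schwarz inequality in $\omega$. The remaining integral converges because $k_0>2d+|s_j|+|s_k|$.
\end{proof}

Call $A$ \emph{regular} if $|\partial^k_{x,y}\partial_\omega^lA|\le C_\eta\jw^{\eta-|l|-\alpha(x)-\alpha(y)}$ for all $\eta>0$, $|k|\le k_0+2$ and $|l|\le2$.

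\begin{lemma}\label{lem:diag}
Let $A$ be regular, symmetric in $(x,y)$, and zero for $x=y$. For each $t>-2$, a linear operation independent of the parameters turns $A$ into an amplitude of order $t$ with the same kernel.
\end{lemma}

\begin{proof}
By symmetry, the first derivatives of $A$ in $(x,y)$ also vanish on the diagonal. We write $A=\sum_{|l|=2}(x-y)^lA_l$, using a cutoff in $x-y$. Near the diagonal we apply Taylor's formula in $x$, and away from it we divide by $|x-y|^2$. If the cutoff has small support, $\alpha$ varies arbitrarily little along the segments in Taylor's formula. Two integrations by parts in $\omega$ then give the amplitude $-\sum_l\partial_\omega^lA_l$, which has order $t$.
\end{proof}

The next proof adapts the classical square-root proof of G\aa rding's inequality \cite[Chapter~II]{Taylor}.

\begin{lemma}\label{lem:gard}
If $\eps<\gamma/4$, then $K[\mu]\ge c\|\mu\|_{(-\eps)}^2$.
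\end{lemma}

\begin{proof}
Put $c_j(x,\omega)=\chi_j(x)\jw^{-\alpha(z_j)-\eps}$, so that $|c_j|\le Cb$. For small $c_*>0$, the function $e=(b^2-c_*\sum_jc_j^2)^{1/2}$ is at least $b/2$. Both $e$ and the $c_j$ satisfy \eqref{eq:b}. Lemma~\ref{lem:diag} therefore applies to $b\otimes b-e\otimes e-c_*\sum_jc_j\otimes c_j$, with $t=-\gamma$. Since $(e\otimes e)[\mu]\ge0$, Lemma~\ref{lem:cont} gives
\[
 K[\mu]\ge c_*\|\mu\|_{(-\eps)}^2-C\|\mu\|_{(\eps-\gamma/2)}^2
 \ge\tfrac12c_*\|\mu\|_{(-\eps)}^2-C\|\mu\|_{\Sob^{-m-1}}^2 .
\]
The second step splits the frequencies at a large constant and uses $\eps-\gamma/2<-\eps$.

If the lemma failed, there would be parameters and measures with $\|\mu_n\|_{(-\eps)}=1$ and $K[\mu_n]\to0$. These measures are bounded in $\Sob^{-m}$, so they tend to zero as distributions by Assumption~\ref{ass:model}(c). By Rellich's theorem they tend to zero in $\Sob^{-m-1}$. This contradicts the display.
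\end{proof}

We also need an inverse inequality of a type familiar in kernel interpolation \cite{NWW}.

\begin{lemma}\label{lem:inv}
Let the atoms of $\mu$ be $\delta$-separated, with $\delta\le1$. Locally uniformly in $s>d/2$ and $t\ge0$,
\[
 \delta^{2s-d}|\mu|^2\le C\|\mu\|_{\Sob^{-s}}^2,\qquad\|\mu\|_{\Sob^{-s}}\le C\delta^{-t}\|\mu\|_{\Sob^{-s-t}} .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a smooth probability density supported in $B(0,1/2)$. For $T\ge1/\delta$, the translates of $\phi(T\cdot)$ to the atoms have disjoint supports. Hence
\[
 \int|\widehat\mu(\omega)|^2|\widehat\phi(\omega/T)|^2d\omega=c_\phi T^d|\mu|^2 .
\]
Taking $T=1/\delta$ and using $|\widehat\phi(\delta\omega)|\le C(\delta\jw)^{-s}$ proves the first inequality. Since $|\widehat\phi|\ge1/2$ on the unit ball, we also get $\int_{|\omega|\le T}|\widehat\mu|^2\le CT^d|\mu|^2$. Summing over dyadic shells, the frequencies $|\omega|>1/\delta$ contribute at most $C\delta^{2s-d}|\mu|^2$ to $\|\mu\|^2_{\Sob^{-s}}$. By the first inequality at $s+t$, this is at most $C\delta^{-2t}\|\mu\|^2_{\Sob^{-s-t}}$. On the remaining frequencies, $\jw^{2t}\le C\delta^{-2t}$.
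\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Take $\delta=N^{-A_0}$. Part (a) follows from $K[\mu]\ge c\|\mu\|^2_{\Sob^{-m}}\ge c\delta^{2m-d}|\mu|^2$. The amplitudes of $\partial\Sigma$ and $\partial\partial'\Sigma^0$ have order $2\eps$. Their forms are thus bounded by
\[
 C\|\mu\|^2_{(2\eps)}\le C\delta^{-6\eps}\|\mu\|_{(-\eps)}^2\le CN^{6A_0\eps}K[\mu].
\]
As $\eps$ is arbitrary, this is the first bound in (b).

Now let a symmetric matrix $B$ come from an amplitude of order $-g$, where $g\in\{\gamma,\gamma'\}$. For distributions supported in a fixed ball, Sobolev norms on $\R^d$ are equivalent to those on a larger torus. Require the Fourier coefficients of every $\chi_j\mu$ on that torus to vanish up to frequency $n^{1/d}$. This imposes at most $Cn$ linear conditions, and under them
\[
 |\mu^TB\mu|\le C\|\mu\|^2_{(\eps-g/2)}\le Cn^{-(g-4\eps)/d}K[\mu].
\]
With no conditions, $|\mu^TB\mu|\le CK[\mu]$. By the min--max principle, the $n$th singular value of $B^{\rm w}$ is at most $Cn^{-(g-4\eps)/d}$. The remaining bounds follow by taking $n=1$ or summing over $n\le N$, since $2\gamma\le d$ and $d/2<\gamma'\le d$.
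\end{proof}

\section{Local contrasts and separation}\label{app:con}

A \emph{contrast of radius $r$ at $y$} is a real measure on the closed ball $B(y,r)$, of total variation at most one, that annihilates polynomials of degree less than $m$. It satisfies $|\widehat\mu(\omega)|\le\min\{1,(r|\omega|)^m\}$. Its \emph{rescaling} $\sigma$ is its image on the unit ball. A \emph{packing} is a family of contrasts on the sites with a common radius and disjoint balls. All radii below are small.

For a value $p=(\tau,\alpha,H)$, put $s_p(\omega)=e^\tau(\omega^TH\omega)^{-\alpha}$. The covariance frozen at $y$ is
\[
 K^y_\theta[\mu,\mu']=(2\pi)^{-d}\int s_{p_\theta(y)}\,\widehat\mu\,\overline{\widehat{\mu'}}\,d\omega .
\]
By scaling,
\begin{equation}\label{eq:scale}
\begin{gathered}
 \log K^y[\mu]=\tau(y)+2\nu(y)\log r+L_\sigma(\alpha(y),H(y)),\\
 L_\sigma(\alpha,H)=\log\Bigl\{(2\pi)^{-d}\int(\omega^TH\omega)^{-\alpha}|\widehat\sigma|^2d\omega\Bigr\}.
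\end{gathered}
\end{equation}
Give the nonzero contrasts on the unit ball the weak topology. By dominated convergence, $L_\sigma(\alpha,H)$ and its derivatives in $(\alpha,H)$ are jointly continuous in $(\sigma,\alpha,H)$.

\subsection{Freezing and near-orthogonality}

\begin{lemma}\label{lem:rem}
Let $(\mu_i)$ be a packing with radius $r$ and centers $y_i$, and let $\mu=\sum c_ir^{-\nu(y_i)}\mu_i$. Then $|R[\mu]|+|(\partial R)[\mu]|\le Cr^{\gamma/2}\sum c_i^2$.
\end{lemma}

\begin{proof}
We first show that, locally uniformly in $d/2<s<m$,
\begin{equation}\label{eq:atoms}
 \Bigl\|\sum c_i\mu_i\Bigr\|_{\Sob^{-s}}^2\le Cr^{2s-d}\sum c_i^2 .
\end{equation}
Let $f=\sum_{k\ge0}f_k$ be a Littlewood--Paley decomposition of a unit vector of $\Sob^s$, so that $\|f_k\|_{L^2}\le C2^{-ks}$. Sobolev's inequality on cubes of side $\min(r,2^{-k})$ and Bernstein's inequality give
\[
 \sum_i\sup_{B(y_i,r)}|\nabla^lf_k|^2\le C\max(r^{-1},2^k)^d\,2^{2k(l-s)} .
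\]
Also $|\int f_k\,d\mu_i|\le Cr^l\sup_{B(y_i,r)}|\nabla^lf_k|$ for $l=0$ and $l=m$. Use $l=m$ when $2^kr\le1$ and $l=0$ otherwise. Summing over $k$ bounds the $\ell^2$ norm of $(\int f\,d\mu_i)_i$ by $Cr^{s-d/2}$. By duality this is \eqref{eq:atoms}.

Apply \eqref{eq:atoms}, with $s=\alpha(z_j)+\gamma/2-\eps$, to the contrasts that meet the support of $\chi_j$. It gives $\|\mu\|_{(\eps-\gamma/2)}^2\le Cr^{\gamma-4\eps}\sum c_i^2$. Take $\eps\le\gamma/8$ and use Lemma~\ref{lem:cont}.
\end{proof}

\begin{lemma}\label{lem:freeze}
For contrasts $\mu,\mu'$ on the sites, of radius $r$ at $y$,
\[
 K[\mu,\mu']=K^y[\mu,\mu']+O(r^{2\nu(y)+\gamma/2}),\qquad
 \partial K[\mu,\mu']=\partial K^y[\mu,\mu']+O(r^{2\nu(y)+\gamma/2}).
\]
The same holds with $K^0$ in place of $K$ on the left.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rem} and polarization handle the remainder. For the principal part, $K^0[\mu,\mu']=(2\pi)^{-d}\langle T\mu,T\mu'\rangle_{L^2}$, where $T\mu(\omega)=\int b(x,\omega)e^{\ii\omega\cdot x}d\mu(x)$. Evaluate $p,\alpha,\nu$ at $y$, and fix a small $\eps>0$. We integrate $\{b(x,\omega)-b(y,\omega)\}e^{\ii\omega\cdot x}$ against $\mu$, using Taylor's formula of order $m$ when $|\omega|\le1/r$. By \eqref{eq:b},
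\[
 |T\mu-b(y,\cdot)\widehat\mu|\le
 \begin{cases}Cr^m\jw^{m-1-\alpha+\eps},&|\omega|\le1/r,\\ Cr\jw^{-\alpha+\eps},&|\omega|>1/r.\end{cases}
\]
Moreover, $|b(y,\omega)-s_p^{1/2}(\omega)|\le C|\omega|^{-\alpha-1}(1+|\log|\omega||)$. Both bounds persist after applying $\partial$. Since $m>\alpha+1$, the function $T\mu-s_p^{1/2}\widehat\mu$ and its $\partial$-derivative have $L^2$ norm $O(r^{\nu+1-\eps})$. The function $s_p^{1/2}\widehat\mu$ and its derivative have $L^2$ norm $O(r^\nu\log(1/r))$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:bessel}
Let $\mu,\mu'$ be contrasts on the sites, of radius $r$ at $y,y'$, with $|y-y'|\ge4r$. Then
\[
 r^{-\nu(y)-\nu(y')}|K^0[\mu,\mu']|\le C(r/|y-y'|)^{d+2}.
\]
The same holds for $\partial K^0$ with $C$ replaced by $C_\eps r^{-\eps}$, for any $\eps>0$. Consequently, in the setting of Lemma~\ref{lem:rem}, $K[\mu]\le C\sum c_i^2$.
\end{lemma}

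\begin{proof}
Suppose that $|\partial_\omega^lf|\le C_l\jw^{t-|l|}$ for all $l$, with $t>-d$. Then the inverse Fourier transform of $f$ is $O(|z|^{-d-t})$ for $z\ne0$ \cite[Chapter~VI, Section~4]{EStein}. For $x\ne x'$, the derivative $\nabla_x^m\nabla_{x'}^mK^0(x,x')$ is such a transform at $z=x-x'$, with $t=2m-\alpha(x)-\alpha(x')$. Indeed, a derivative that falls on $b$ costs a logarithm but saves a power of $\omega$. This derivative is therefore $O(|x-x'|^{\nu(x)+\nu(x')-2m})$. For $\partial K^0$, increase $t$ by $\eps$.

Now apply Taylor's formula in each variable. The variation of $\nu$ over the balls contributes a factor $r^{-Cr}=O(1)$, and $2m-\nu(y)-\nu(y')>d+2$. This proves the decay bounds. For nearby contrasts, Lemma~\ref{lem:freeze} and the Cauchy--Schwarz inequality bound the normalized covariances by $C$. Schur's test and Lemma~\ref{lem:rem} give the last claim.
\end{proof}

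Suppose that the rescalings of a packing lie in a fixed weakly compact set of nonzero contrasts. Then $K[\mu_i]\asymp r^{2\nu(y_i)}$, by \eqref{eq:scale} and Lemma~\ref{lem:freeze}. By Lemma~\ref{lem:bessel}, the unit vectors $e_i=\Sigma^{1/2}\mu_i/K[\mu_i]^{1/2}$ satisfy $\sum e_ie_i^T\preceq CI$. Hence, for every symmetric matrix $G$,
\begin{equation}\label{eq:bessel}
 \tr G^2\ge c\sum_i|Ge_i|^2\ge c\sum_i(e_i^TGe_i)^2 .
\end{equation}

\subsection{Contrasts that detect a change of parameter}
For two values $p,p_0$ in the range allowed by Assumption~\ref{ass:model}(a), write $p-p_0=(\Delta\tau,\Delta\alpha,\Delta H)$. By \eqref{eq:scale}, the log ratio of the two frozen variances of a contrast is
\begin{equation}\label{eq:ratio}
 \mathcal D_\mu(p,p_0)=g_r+L_\sigma(\alpha,H)-L_\sigma(\alpha_0,H_0),\qquad g_r=\Delta\tau+2\Delta\alpha\log r .
\end{equation}

\begin{lemma}\label{lem:dense}
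There is $\eta>0$ with the following property. Suppose that the sites in a ball of radius $r$ are $\eta r$-dense in it. Then they carry a bounded number of contrasts, with rescalings in a fixed weakly compact set of nonzero contrasts, such that for all $p,p_0$
\[
 \max_\mu|\mathcal D_\mu(p,p_0)|\ge c(|g_r|+|\Delta\alpha|+|\Delta H|).
\]
\end{lemma}

\begin{proof}
Let $\Omega$ consist of the coordinate vector $\mathrm e_1$ and all sums $\mathrm e_k+\mathrm e_l$ with $k\le l$. For $g\in\R$, put
\[
 \phi(\omega)=g-\alpha\log(\omega^TH\omega)+\alpha_0\log(\omega^TH_0\omega),\qquad\phi_*=\max_\Omega|\phi| .
\]
We claim that $|g|+|\Delta\alpha|+|\Delta H|\le C\phi_*$. This is clear if $\phi_*\ge1$, so let $\phi_*<1$; then $g$ is bounded. Comparing $\mathrm e_1$ with $2\mathrm e_1$ gives $\Delta\alpha=O(\phi_*)$. Hence $\omega^TH\omega=e^{g/\alpha_0}\omega^TH_0\omega+O(\phi_*)$ on $\Omega$, and so $H=e^{g/\alpha_0}H_0+O(\phi_*)$. Taking determinants gives $g=O(\phi_*)$, and the claim follows.

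Fix a nonzero real $\chi\in C_c^\infty(B(0,1))$. For $\omega_0\in\Omega$, let $\sigma$ have total variation $1/2$ and density proportional to the $m$th iterated Laplacian of $\chi(x)\cos(T\omega_0\cdot x)$. After the substitution $\omega\mapsto T\omega$, $|\widehat\sigma|^2$ is proportional to
\[
 |\omega|^{4m}\,|\widehat\chi(T(\omega-\omega_0))+\widehat\chi(T(\omega+\omega_0))|^2,
\]
which concentrates at $\pm\omega_0$ as $T\to\infty$. Therefore the gradient of $L_\sigma(\alpha,H)+\alpha\log(T^2\omega_0^TH\omega_0)$ tends to zero uniformly on compact sets. With $g=g_r-2\Delta\alpha\log T$, the quantity \eqref{eq:ratio} thus equals $\phi(\omega_0)+o(1)(|\Delta\alpha|+|\Delta H|)$. Fix $T$ so large that the error is at most $\phi_*/4$. By continuity of the gradient, the error is at most $\phi_*/2$ on a closed weak neighborhood of $\sigma$ that excludes zero.

If $\eta$ is small, this neighborhood contains a contrast on the rescaled sites. To construct it, move the mass of $\sigma$ to the nearest sites. Then restore the moment conditions by adding masses $O(\eta)$ at sites near a fixed unisolvent set. Taking one contrast for each $\omega_0$ proves the lemma.
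\end{proof}

A general design need not be dense in any ball. The next lemma uses two widely separated scales instead.

\begin{lemma}\label{lem:detect}
Let $0<\eps<1/(10d)$ and $\iota\le\eps/8$. For large $N$ and each $\theta\in\Theta_N\setminus\{\theta_0\}$, there is a packing of at least $N^{1-6d\eps}$ contrasts, of radius $O(N^{-\eps})$ and with rescalings in a fixed weakly compact set of nonzero contrasts, such that for all $i$
\[
 \bigl|\log K_\theta^{y_i}[\mu_i]-\log K_{\theta_0}^{y_i}[\mu_i]\bigr|\ge\frac{cN^{-\iota}}{\log N}\,\|\theta-\theta_0\| .
\]
\end{lemma}

\begin{proof}
Put $\delta=\|\theta-\theta_0\|$. The function $\Delta p=p_\theta-p_{\theta_0}$ has $C^1$ norm at most $C\delta$. By Assumption~\ref{ass:id}, at least $cN^{1-2\iota}$ sites have $|\Delta p|\ge N^{-\iota}\delta/2$. Some cube of side $N^{-\eps}$ contains a set $X$ of at least $N^{1-(d+1)\eps}$ of them. Fix $z\in X$.

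\emph{Anisotropy depending on $\theta$.} The Lipschitz body $D$ contains a ball of radius $cN^{-\eps}$ within distance $N^{-\eps}$ of $z$. On it, $|\Delta p|\ge N^{-\iota}\delta/4$. This ball contains $cN^{1-2d\eps}$ disjoint balls of radius $r=N^{-1/d+\eps}$. By Assumption~\ref{ass:design}, Lemma~\ref{lem:dense} applies to each. The claim follows because $|\Delta\tau|\le|g_r|+C|\Delta\alpha|\log N$.

\emph{Known anisotropy.} Let $M_0$ exceed the dimension of the polynomials of degree less than $m$, and put $M_1=2^{d+1}M_0$. For an integer $L$, subdivide the cube repeatedly into $L^d$ equal parts. Let $n_j$ be the number of cubes of generation $j$ that meet $X$. Then $n_0=1$ and $n_j\le n_{j+1}\le L^dn_j$. By separation, $n_{j_*}=|X|$ for some $j_*\le2A_0\log N/\log L$. Fix $L$, independently of $N$, so large that $M_1^{j_*}\le N^{\eps/2}$.

For every $T$ with $1\le T\le|X|N^{-\eps}$, there is a generation $j$ such that
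\begin{equation}\label{eq:pigeon}
 T\le n_j<TN^\eps,\qquad n_{j+1}\ge M_1n_j .
\end{equation}
Suppose not. The first $n_j$ that reaches $T$ is at most $L^dT$. By induction, all later ones up to $j_*$ are at most $L^dTM_1^{j_*}<TN^\eps\le|X|$. This contradicts $n_{j_*}=|X|$.

Under \eqref{eq:pigeon}, at least $T/L^d$ cubes of generation $j$ have $M_1/2$ or more occupied children. In each such cube, $M_0$ of these children have indices congruent modulo $2$. They contain $M_0$ sites whose mutual distances are at least $1/L$ times the side of the cube. These sites carry a contrast of total variation one, with radius $\sqrt d$ times that side. The rescalings have $M_0$ uniformly separated support points and total variation one, so they lie in a fixed weakly compact set of nonzero contrasts. Keeping a fixed proportion of the cubes gives a packing of at least $cT$ contrasts.

Apply this with $T=|X|N^{-\eps}$ and with $T'=|X|N^{-3\eps}$, obtaining generations $j,j'$ and radii $r,r'$. Both packings have at least $cN^{1-(d+4)\eps}\ge N^{1-6d\eps}$ members. Since $n_{j'}<N^{-\eps}n_j$, we have $r'/r\ge N^{\eps/d}$. Also $r\ge cN^{-A_0}$. With all values taken at $z$, it follows that
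\[
 |g_r-g_{r'}|\ge(2\eps/d)|\Delta\alpha|\log N,\qquad|\Delta\tau|\le|g_r|+C|\Delta\alpha|\log N .
\]
Hence $\max(|g_r|,|g_{r'}|)\ge c(|\Delta\tau|+|\Delta\alpha|\log N)$. Because $H=H_0$, the difference of the $L_\sigma$ terms in \eqref{eq:ratio} is $O(|\Delta\alpha|)$. On one of the two packings, therefore,
\[
 |\mathcal D_{\mu_i}(p_\theta(z),p_{\theta_0}(z))|\ge cN^{-\iota}\delta .
\]
The map $y\mapsto\mathcal D_{\mu_i}(p_\theta(y),p_{\theta_0}(y))$ has Lipschitz constant $C\delta\log N$. Replacing $z$ by $y_i$ thus costs $O(N^{-\eps}\delta\log N)$, which is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
For the packings of Lemma~\ref{lem:detect}, the relative errors in Lemma~\ref{lem:freeze} are $O(N^{-\gamma\eps/2})$. Put $\eta=N^{-2\gamma\eps/5}$, and note that $cN^{1-6d\eps}\eta^2\ge N^{1-7d\eps}$ for large $N$.

(a) Let $\|u\|=1$, and apply Lemma~\ref{lem:detect} to $\theta_0+u/N$. By \eqref{eq:scale}, the second derivatives of $\log K^{y_i}_\theta[\mu_i]$ are $O(\log N)$. Hence $|\partial_u\log K^{y_i}[\mu_i]|\ge cN^{-\iota}/\log N$ at $\theta_0$. Lemma~\ref{lem:freeze} then gives
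\[
 |e_i^TG_ue_i|=|\partial_u\log K[\mu_i]|\ge\eta .
\]
Now apply \eqref{eq:bessel}.

(b) The frozen log ratios have modulus at least $cN^{-3\gamma\eps/8}/\log N$. The log ratios of $K_{\theta,\lambda}[\mu_i]$ to $K_{\theta_0,\lambda_0}[\mu_i]$ therefore have modulus at least $\eta$. Label the two covariance matrices $\Sigma,\Sigma'$ so that $\mu_i^T\Sigma'\mu_i\le e^{-\eta}\mu_i^T\Sigma\mu_i$ for at least half of the indices. Put $V=\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$. For those indices, $e_i^T(I-V)_+e_i\ge\eta/2$.

Let $t_j$ be the eigenvalues of $V$. The determinant formula for the affinity gives
\[
 -\log\Aff=-\frac14\sum_j\log\Bigl\{1-\Bigl(\frac{t_j-1}{t_j+1}\Bigr)^2\Bigr\}\ge\frac1{16}\tr(I-V)_+^2 .
\]
Apply \eqref{eq:bessel} to $(I-V)_+$.
\end{proof}

\section{The quadratic expansion}\label{app:exp}

We use a standard maximal inequality. Let $X(t)=Z^TW(t)Z-\tr W(t)$, where $t$ ranges over a subset of the unit ball of an $n$-dimensional normed space and $\|W(t)-W(t')\|_\HS\le L\|t-t'\|$. The increments of $X$ have subexponential Orlicz norm at most $CL\|t-t'\|$, and the covering numbers are at most $(C/\eta)^n$. Chaining \cite[Corollary~2.2.5]{VW} gives
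\begin{equation}\label{eq:chain}
 \mathbb E\sup_{t,t'}|X(t)-X(t')|\le CnL .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $V=V(\theta,\lambda)=\Sigma_0^{-1/2}\Sigma_{\theta,\lambda}\Sigma_0^{-1/2}$, where $\|\theta-\theta_0\|\le N^{-\beta}$. Along the segment from the true value, Proposition~\ref{prop:matrix}(b) bounds the derivative of $\log K[\mu]$ by a constant. Hence $cI\preceq V\preceq CI$, and the bounds of that proposition remain valid when we whiten by $\Sigma_0$.

Write $\epsilon_N$ for any quantity of size $N^{-4\zeta+o(1)}$. Use (b) for the principal part and (c) for the remainder to obtain
\[
 \|\partial_uV-G_u\|_\HS\le\sqrt N\epsilon_N\|u\| .
\]
Integrating this bound at $\lambda_0$, and then using (d), we get
\begin{equation}\label{eq:V}
\begin{gathered}
 V(\theta_0+u,\lambda)-I=G_u+B_1+B_2,\\
 \|B_1\|_\HS\le\sqrt N\epsilon_N\|u\|,\qquad\|B_2\|_1\le\sqrt N\epsilon_N .
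\end{gathered}
\end{equation}
In particular $\|V-I\|_\HS\le\sqrt N\epsilon_N$. For every direction $u$, the matrix $M_u=V^{-1}(\partial_uV)V^{-1}$ therefore satisfies
\begin{equation}\label{eq:M}
 \|M_u-G_u\|_\HS\le\sqrt N\epsilon_N\|u\|,\qquad\|M_u\|_2+\|\partial_\lambda M_u\|_\HS\le N^{o(1)}\|u\| .
\end{equation}

The mean of $\partial_u\ell_N$ is $-\frac12\tr\{M_u(V-I)\}$. By \eqref{eq:V} and \eqref{eq:M}, its value at $(\theta_0+tu,\lambda)$ is
\[
 -tI_N(u)+O\{\epsilon_N(N\|u\|^2+\sqrt N\|u\|)\}.
\]
Integrating over $t\in[0,1]$ gives the term $-\frac12I_N(u)$, with an admissible error.

The centered part of $\ell_N(\theta_0+u,\lambda)-\ell_N(\theta_0,\lambda)-S_N(u)$ is $X=Z^TWZ-\tr W$, where
\[
 W(u,\lambda)=\tfrac12\{V(\theta_0,\lambda)^{-1}-V(\theta_0+u,\lambda)^{-1}-G_u\}.
\]
We have $W(0,\lambda)=0$. By \eqref{eq:M}, on $\|u\|\le\rho$ the matrix $W$ is Lipschitz in $(u/\rho,\lambda)$ with constant $\rho\sqrt N\epsilon_N$. Since $\iota\le\zeta$, \eqref{eq:chain} gives
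\[
 \mathbb E\sup_{\|u\|\le\rho,\,\lambda}|X|\le\rho N^{1/2-3\zeta+o(1)} .
\]
Apply Markov's inequality at the $O(\log N)$ radii $\rho=2^jN^{-1/2}$. With probability tending to one, $|X|\le N^{-2\zeta}(1+\sqrt N\|u\|)$ throughout. This proves the first assertion.

Finally, the mean of $\ell_N(\theta_0,\lambda)-\ell_N(\theta_0,\lambda_0)$ is $O(\|V-I\|_1)=o(\sqrt N)$. By \eqref{eq:chain} and Proposition~\ref{prop:matrix}(d), the supremum over $\lambda$ of its centered part has expectation at most $N^{o(1)}$.
\end{proof}

\section{The Fisher information and the sieve estimator}\label{app:info}

Let $A,B$ be Hermitian forms on a space of dimension at most $N$, with $B$ positive definite and $|A|\le TB$ for some $T\ge1$. Let $\Phi(A,B)$ be the sum of the squared eigenvalues of $A$ relative to $B$. We use two facts.
\begin{enumerate}
\item[(F1)] Restriction to a subspace of codimension $k$ changes $\Phi$ by at most $2kT^2$. Indeed, in a suitable $B$-orthonormal basis it deletes $k$ rows and columns.
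\item[(F2)] If $|A-A'|\le\eta B$ and $|B-B'|\le\eta B$ with $\eta\le1/2$, then $|\Phi(A,B)-\Phi(A',B')|\le CN\eta T^2$. This follows from the min--max principle.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:info}(a)]
Let $\|u\|=1$. We have $2I_N(u)=\Phi(\partial_u\Sigma,\Sigma)$, with $T=N^{o(1)}$. Since $N=h^{-d}|D|\{1+O(h)\}$, we may replace $a_N$ by $2\log(1/h)$ in $w_u$.

\emph{Filtering.} Let $\mu_i$ be the $m$th iterated discrete Laplacian at the point $hi$, scaled to total variation one. It is a contrast of radius $mh$. Up to sign, its transfer function is $P(\vartheta)=c\{\sum_l\sin^2(\vartheta_l/2)\}^m$.

Let $L=\lfloor h^{-\beta_1}\rfloor$, with $\beta_1>0$ small. Tile $\Z^d$ by blocks of side $L^2$, and keep those for which every $\mu_i$ is supported in $D$. Call an index \emph{inner} if its sup-distance from the complement of its block exceeds $L$. There are $N\{1-O(hL^2+1/L)\}$ inner indices. The corresponding $\mu_i$ are linearly independent, because $P\not\equiv0$. With $\nu_i=\nu_{\theta_0}(hi)$, define on the inner indices
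\[
 B_{ij}=h^{-\nu_i-\nu_j}K[\mu_i,\mu_j],\qquad A_{ij}=h^{-\nu_i-\nu_j}\partial_uK[\mu_i,\mu_j].
\]

\emph{Comparison with circulants.} Choose a site $z$ in each block, and put
\[
 f_z=e^{\tau(z)}P^2\psi_{\alpha(z),H(z)} .
\]
By aliasing, $h^{-2\nu(z)}K^z[\mu_i,\mu_j]$ and $h^{-2\nu(z)}\partial_uK^z[\mu_i,\mu_j]$ are the Fourier coefficients at $i-j$ of $f_z$ and $f_zw_u(z,\cdot)$. Since $4m-2\alpha_+>d+4$, these periodic functions have $C^{d+2}$ norm $O(\log N)$. Let $B',A'$ be the block-diagonal matrices whose blocks are the $d$-level circulants with these symbols.

The $\mu_i$ split into boundedly many packings. By Lemma~\ref{lem:rem}, the remainder therefore contributes $O(h^{\gamma/2})$ to $A$ and $B$ in operator norm. By Lemma~\ref{lem:bessel} and Schur's test, the principal entries with $|i-j|_\infty>L$ contribute at most $N^{o(1)}L^{-2}$.

The other entries have $i$ and $j$ in one block. By Lemma~\ref{lem:freeze} with radius $CL^2h$, they equal the Fourier coefficients above up to $O(L^Ch^{\gamma/2})$. On inner indices, the circulants differ from these truncated Toeplitz matrices only through coefficients of index exceeding $L$, whose absolute sum is $O(L^{-2}\log N)$. Thus, if $\beta_1$ is small,
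\begin{equation}\label{eq:circ}
 \|A-A'\|_2+\|B-B'\|_2\le L^{-3/2}\qquad\text{on the inner indices}.
\end{equation}

\emph{Removal of low frequencies.} Let $\eta=L^{-1/(4m)}$, and let $F$ be the complex span of the block Fourier modes with $|\vartheta|\ge\eta$. On $F$ we have $B'\succeq cL^{-1}I$ and $|A'|\le C(\log N)B'$. Let $F_0\subset F$ consist of the vectors supported on inner indices. Its dimension is $N\{1-O(\eta^d+1/L+hL^2)\}$. Apply (F1), then (F2) with \eqref{eq:circ}, and then (F1) again. Up to errors $O(N^{1-\zeta_1})$, for some $\zeta_1>0$,
\[
 2I_N(u)\approx\Phi(A,B)|_{F_0}\approx\Phi(A',B')|_{F_0}\approx\Phi(A',B')|_F=\sum_z\sum_{|\vartheta|\ge\eta}w_u(z,\vartheta)^2 .
\]
The last expression is a Riemann sum, with mesh $hL^2$ in $z$ and $2\pi/L^2$ in $\vartheta$. We have $|w_u|\le C(\log N+|\log|\vartheta||)$, and the gradient of $w_u$ is $O(\eta^{-1}\log^2N)$ for $|\vartheta|\ge\eta/2$. After decreasing $\zeta_1$, the sum therefore equals $N\av\int w_u^2\,d\nu_Q+O(N^{1-\zeta_1})$.
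\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:info}(b)]
The function $f=(\dot\tau-a_N\dot\alpha,\dot\alpha,\dot H)$ lies in a fixed finite-dimensional space of Lipschitz functions on $D$. Normalize $u$ so that $\sup_D|f|=1$. Then $\|u\|\le Ca_N$, and $|f|\ge1/2$ on a ball in $D$ of fixed radius.

Pack this ball with at least $cr^{-d}$ disjoint balls of radius $r=TN^{-1/d}$. If one of them fails the density condition of Lemma~\ref{lem:dense}, then a fixed proportion of its volume is at distance more than $cr$ from all sites. By \eqref{eq:fill}, for a large fixed $T$ at least half of the balls satisfy the condition.

In each of these, apply Lemma~\ref{lem:dense} to $\theta_0+tu$ and let $t\to0$. Since $2\log r=-a_N+O(1)$, we obtain a contrast with $|\partial_u\log K^y[\mu]|\ge c$. The error from Lemma~\ref{lem:freeze} is $O(r^{\gamma/2}\log^2N)=o(1)$. There are at least $cN$ such contrasts, so \eqref{eq:bessel} gives $I_N(u)\ge cN$.
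\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
The Markov and Nikolskii inequalities on a cube give
\[
 \|u\|\le CN^{(2k_0+4+d)\varkappa}\|u\|_{L^2},\qquad u\in E_N .
\]
The grid average of $|u|^2$ differs from $\av|u|^2$ by $O(h\|u\|^2)$. For small $\varkappa$, the dimension and identifiability conditions of Assumption~\ref{ass:id} therefore hold with $\iota=(2k_0+5+d)\varkappa$. Take $\varkappa$ so small that also $\iota\le\min(\iota_0,\zeta_1/3)$.

A $C^s$ function on a cube is within $O(n^{k_0+2-s})$, in $C^{k_0+2}$, of a polynomial of degree $n$ \cite{BBL}. For large $s$ there is thus $\theta_{0,N}\in E_N$ within $N^{-1}$ of the true pair, and it stays away from the boundary of $\Theta$. By Proposition~\ref{prop:matrix}(b), the relative covariance matrix of the two laws satisfies $\|V-I\|_\HS\le N^{-1/2+o(1)}$. Their total variation distance tends to zero, and the change of centering is negligible. We may therefore work under $\theta_{0,N}$, where Theorem~\ref{thm:main} applies.

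For a linear functional $F$ on $E_N$, let $|F|_N^*$ be its dual norm and $u_F$ its representer. Then
\[
 F(\widehat\theta-\theta_{0,N})=S_N(u_F)+o_{\mathbb P}(|F|_N^*),
\]
and $S_N(u_F)/|F|_N^*\Rightarrow\Nor(0,1)$ if $F\ne0$.

Use the coordinates $(g,f)=(\dot\tau-a_N\dot\alpha,\dot\alpha)$, which also range over $E_N$. The form $\mathcal J$ is equivalent to the squared $L^2$ norm, so $\mathcal J(g,f)\ge ca_N^{-2}N^{-2\iota}\|u\|^2$. By \eqref{eq:iso} and the continuity of $\mathsf m_\alpha$ and $\mathsf v_\alpha$, we get $I_N=N\{1+o(1)\}\mathcal J$ uniformly on $E_N$, with $\mathcal J$ evaluated at the true pair.

Polynomials are dense in $L^2$. Hence, for $F=\av(wf)$,
\[
 N(|F|_N^*)^2\longrightarrow\sup_{g,f\in L^2}\frac{\{\av(wf)\}^2}{\mathcal J(g,f)}=2\av\frac{w^2}{\mathsf v_{\alpha_0}} .
\]
For $F=\av(wg)$, the same argument gives
\[
 \sqrt N\av[w\{\widehat\tau-\tau_0-a_N(\widehat\alpha-\alpha_0)\}]=O_{\mathbb P}(1).
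\]
Since $a_N\sim(2/d)\log N$, these two statements prove \eqref{eq:white}.

Finally, perturb the true pair by polynomials of a fixed degree. By Theorem~\ref{thm:main} and \eqref{eq:iso}, this submodel is LAN in the coordinates $\sqrt N(g,f)$, with information $\mathcal J$. Its convolution bound for $\av(w\alpha)$ is the supremum above, restricted to polynomials of that degree. These bounds increase to $2\av(w^2/\mathsf v_{\alpha_0})$.
\end{proof}

\section{Covariance-family verification}\label{app:fam}

\begin{proof}[Proof of Proposition~\ref{prop:matern}]
Let $\varphi_B$ be the $\Nor(0,B)$ density. The formula $2(\varrho/2)^\nu\mathcal K_\nu(\varrho)=\int_0^\infty s^{\nu-1}e^{-s-\varrho^2/(4s)}ds$ gives
\begin{equation}\label{eq:mix}
 K(x,y)=\sigma(x)\sigma(y)\int_0^\infty e^{-s}s^{\bar\alpha-1}\varphi_{2s\bar\Xi}(x-y)\,ds .
\end{equation}
Put $A_t=\sigma(x)\sigma(y)\Gamma(\bar\alpha)(t+\omega^T\bar\Xi\omega)^{-\bar\alpha}$. By \eqref{eq:mix}, $K$ is the kernel of $A_1$.

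Take $t=1/\{\kappa(x)\kappa(y)\}$. Differentiation in $t$ shows that $A_1-A_t$ has every order greater than $-2$. The amplitude $A_t-b\otimes b$ is regular, symmetric and zero on the diagonal, so Lemma~\ref{lem:diag} applies to it. Both statements also hold for the parameter derivatives. Hence Assumption~\ref{ass:model}(b) holds with any $\gamma,\gamma'<2$, and we can take $\gamma'>d/2$ when $d\le3$. If $\kappa$ does not depend on $\lambda$, the conditions on $\partial_\lambda$ are vacuous.

For (c), put $\mu_s=\sigma s^{\alpha/2}\mu$ and $F_s(z)=\int\varphi_{s\Xi(x)}(z-x)\,d\mu_s(x)$. By \eqref{eq:mix},
\[
 K[\mu]=\int_0^\infty e^{-s}s^{-1}\|F_s\|_{L^2}^2\,ds .
\]
Let $T_sf(x)=\mathbb Ef(x+\sqrt s\,\Xi(x)^{1/2}U)$, with $U$ standard normal. Then $\int T_sf\,d\mu_s=\langle F_s,f\rangle$. For $s\le1$, $T_s$ is uniformly bounded on $L^2$, because it is dominated by a Gaussian convolution. The mean value theorem gives $\|(I-T_s)f\|_{C^l}\le C\sqrt s\,\|f\|_{C^{l+1}}$ for $l<2m$.

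Given a test function $\phi$, take $f=\phi/(\sigma s^{\alpha/2})$ and write
\[
 f=T_s\sum_{j<m}(I-T_s)^jf+(I-T_s)^mf .
\]
Integrate against $\mu_s$. Since $m>\alpha_++1$, we obtain
\[
 \Bigl|\int\phi\,d\mu\Bigr|\le C_\phi s^{-\alpha_+/2}\|F_s\|_{L^2}+C_\phi\sqrt s\,\|\mu\|_{\Sob^{-m}} .
\]
Average over $s\in[s_1,2s_1]$. For a sequence as in (c), this gives $\limsup_n|\int\phi\,d\mu_n|\le C\sqrt{s_1}$. Now let $s_1\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mbm}]
Split \eqref{eq:mbm} by a smooth even cutoff near $\omega=0$. Because $\nu<1$, the low-frequency part may be differentiated under the integral in $x$, $y$ and $\theta$. In the high-frequency part, the term containing $e^{\ii\omega\cdot(x-y)}$ has amplitude $b\otimes b$ up to order $-1$. The other three terms are smooth functions of $(x,y,\bar\tau,\bar\alpha)$ for $x,y\ne0$.

A kernel $k(x,y)$ of class $C^{k_0}$ near $D\times D$ is represented there, after a cutoff, by the rapidly decreasing amplitude $(2\pi)^{d/2}k(x,y)e^{|x-y|^2/2}e^{-|\omega|^2/2}$. This proves Assumption~\ref{ass:model}(b).

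For (c), pass to a subsequence along which $\mu_n$ converges weakly in $\Sob^{-m}$ to a distribution $\mu$ supported in $D$, and $(\tau_{\theta_n},\alpha_{\theta_n})\to(\tau,\alpha)$ in $C^m$ near $D$. We must show that $\mu=0$. By Fatou's lemma and continuity,
\[
 \bigl\langle\mu,\ e^{\tau(x)/2}(e^{\ii\omega\cdot x}-1)|\omega|^{-\alpha(x)}\bigr\rangle=0,\qquad\omega\ne0 .
\]
Replace $\omega$ by $e^t\omega$. The left side extends to an entire function of $t$, which vanishes identically. Taking $t\in2\pi\ii\Z$ shows that the identity persists after inserting any factor $e^{2\pi\ii k\alpha(x)}$ with $k\in\Z$.

Since $\alpha_+-\alpha_-<1$, the function $s\mapsto|\omega|^s$ agrees on $[\alpha_-,\alpha_+]$ with a smooth function of period one. Summing its Fourier series gives $\langle e^{\tau/2}\mu,e^{\ii\omega\cdot x}-1\rangle=0$ for all $\omega$. So $e^{\tau/2}\mu$ is a multiple of the point mass at the origin. As $0\notin D$, it vanishes.
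\end{proof}

\end{document}
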